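\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[subsection]{Remarks}
\renewcommand\labelenumi{(\roman{enumi})}

\title[Elliptic singularities in klt threefolds]{Elliptic Gorenstein singularities in klt threefolds, their thresholds and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
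\begin{document}
\begin{abstract}
Let $F$ be an elliptic Gorenstein singularity lying as a Cartier divisor in a klt threefold $X$, with log canonical threshold $c<1$. We show that either $c$ is the threshold of an additive Kodaira fibre, or $(X,cF)$ is exceptional. In the exceptional case the associated log Enriques surface is always birational to a cyclic quotient of a K3 surface by its index one cover, whether or not $c$ is standard. We find all non-exceptional thresholds and all denominators of exceptional ones, and we bound the denominator for singularities of any geometric genus.
\end{abstract}
\maketitle

\section{Introduction}
This paper extends two theorems of Prokhorov \cite{P1} on an elliptic singularity $F\subset\CC^3$ with log canonical threshold $c$. The first says that $(\CC^3,cF)$ is exceptional unless $c=1$ or $c=5/6$, and lists the exceptions with $c=5/6$. The second attaches to an exceptional pair a log Enriques surface, and shows that it is covered by a K3 surface provided that $c$ is standard, that is, $c=1-1/m$. We allow $F$ to have any embedding dimension, replace $\CC^3$ by any klt threefold, and remove the condition on $c$.

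Definitions are recalled in Section~\ref{prelim}. Euler's function is denoted by $\varphi$.

\begin{theorem}\label{main1}
Let $(X\ni o)$ be a klt threefold singularity and let $F\ni o$ be a Cartier divisor with an elliptic Gorenstein singularity at $o$. Put $c:=c(X,F)$. Then one of the following holds:
\begin{enumerate}
\item $c=1$ and $F$ is log canonical;
\item $(X,cF)$ is not exceptional and
$c\in\left\{\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56\right\}$;
\item $c<1$ and $(X,cF)$ is exceptional.
\end{enumerate}
All seven values in {\rm (ii)} occur.
\end{theorem}

Our main result describes the last case.

\begin{theorem}\label{main2}
In case {\rm (iii)} write $c=p/m$ in lowest terms. Let $Y\to X$ be the plt blowup of the unique lc place $S$, and let $F_Y$ be the proper transform of $F$.
\begin{enumerate}
\item $(S,\Diff_S(cF_Y))$ is a klt log Enriques surface of index $m$.
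\item Its index one cover is birational to a K3 surface, on which $\muu_m$ acts purely non-symplectically.
\item $\varphi(m)\le20$ and $m\ne60$. Every integer $m\ge2$ with these two properties occurs.
\end{enumerate}
\end{theorem}

The bounds on $m$ have a version with no ellipticity assumption.

\begin{theorem}\label{main3}
Let $F\ni o$ be a normal Gorenstein Cartier divisor in a klt threefold $X$, and let $g:=p_g(F,o)$. Suppose that $c:=c(X,F)<1$ has denominator $m$.
\begin{enumerate}
\item If $(X,cF)$ is not exceptional, then $\varphi(m)\le2g$. Equality occurs whenever $2g+1$ is prime.
\item In all cases $\varphi(m)\le20g$. If $c\ge1/2$, then $\varphi(m)\le12g+8$, and equality occurs whenever $6g+5$ is prime.
\end{enumerate}
In particular, each genus gives only finitely many thresholds.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item For an arbitrary Weil divisor on a $\QQ$-factorial klt threefold, a non-exceptional threshold $c>1/2$ has the form $1/2+1/n$ \cite[Prop.~1.3]{P2}. In \cite{P1} this is combined with Laufer's classification of elliptic hypersurfaces. Our bounds use neither. For $X=\CC^3$ they give back the single value $5/6$, see \ref{nonexc}.
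\item K3 surfaces attached to particular quasi-homogeneous elliptic singularities are well known, see \cite{Ga} and the list of 22 types with ``pure K3 tail'' in \cite[Th.~A]{KL}. For standard $c$ the cover in Theorem~\ref{main2} has trivial canonical class. For other values, such as $61/66$ or $29/36$ in the tables of \cite{P1}, it has a non-zero effective canonical divisor. The work is to show that this divisor disappears on the minimal model.
\item The integers in Theorem~\ref{main2}(iii) also arise as indices of strictly log canonical threefold singularities \cite{Is}, \cite{Fu}. Bounding a root of unity by the rank of a rational Hodge structure, as in Section~\ref{sec3}, is a familiar device in that setting and for degenerations of K3 surfaces \cite{Ma}.
\item A general hyperplane section through a Gorenstein canonical threefold point is Du Val or elliptic \cite[5.30]{KM}. So Theorems~\ref{main1} and~\ref{main2} apply to the threshold of the maximal ideal of every such point, when it is less than $1$. In particular this threshold is at least $1/66$, and the bound is attained, see \ref{table}.
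\item Theorem~\ref{main2} fails if $F$ is only $\QQ$-Cartier, and its analogue fails for hypersurfaces in $\CC^4$ (Examples~\ref{ex-Q} and~\ref{ex-4}). We do not determine which numerators $p$ occur in the exceptional case.
\end{enumerate}
\end{remarks}

Section~\ref{prelim} collects known facts. In Section~\ref{sec3} we construct the cyclic cover and prove the bounds of Theorems~\ref{main1} and~\ref{main3}. Section~\ref{sec4} identifies the cover with a K3 surface. All assertions that a value occurs are proved in Section~\ref{sec5}.

\section{Preliminaries}\label{prelim}
We work with algebraic varieties over $\CC$ and follow the terminology of \cite{KM}. For the classification of surfaces see \cite{BHPV}.

\begin{definition}
The \emph{geometric genus} of a normal surface singularity $(F\ni o)$ with resolution $\rho\colon\tilde F\to F$ is
\[
p_g(F,o)=\dim R^1\rho_*\OOO_{\tilde F}=\dim\omega_F/\rho_*\omega_{\tilde F}.
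\]
As in \cite{P1}, \emph{elliptic} means $p_g=1$. We write $c(X,F)$ for the log canonical threshold at $o$. An \emph{lc place} of an lc pair is a divisor with discrepancy $-1$. The pair is \emph{exceptional} if it has exactly one lc place.
\end{definition}

\begin{definition}
A \emph{klt log Enriques surface} is a projective klt surface pair $(S,B)$ with $K_S+B\equiv0$. Its \emph{index} is the least $m>0$ such that $m(K_S+B)=\dv\psi$ for a rational function $\psi$. Its \emph{index one cover} is the normalization of $S$ in $\CC(S)(\psi^{1/m})$. An action on a K3 surface is \emph{purely non-symplectic} if it is faithful on the holomorphic $2$-forms.
\end{definition}

\begin{proposition}[{\cite{P3}, \cite[Lemma~1]{Xu}, see \cite[\S3]{Zh}}]\label{plt}
Let $X$ be klt and let $(X,cF)$ be lc with an lc place centred at the point $o$. Then there is a birational morphism $\sigma\colon Y\to X$, an isomorphism over $X\setminus o$, such that $S=\sigma^{-1}(o)$ is a prime divisor, $-S$ is $\QQ$-Cartier and $\sigma$-ample, $(Y,S)$ is plt, and $S$ is an lc place of $(X,cF)$.
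\end{proposition}

\subsection{Divisors on $S$}\label{orb}
Let $\dim X=3$. The surface $S$ is normal, and $(S,\Delta)$ is klt, where
\[
\Delta:=\Diff_S(0)=\sum_\Gamma\left(1-\frac1{\alpha_\Gamma}\right)\Gamma.
\]
At a general point of a curve $\Gamma\subset S$, the pair $(Y,S)$ is analytically the product of $\CC$ and the quotient of $(\CC^2,\{x=0\})$ by a diagonal action of $\muu_{\alpha_\Gamma}$ which is free outside the origin \cite[Prop.~3.9]{Sh}.

Put $\Gamma^\circ:=\Gamma/\alpha_\Gamma$, and call an integral combination of the $\Gamma^\circ$ an \emph{orbifold divisor}. For a $\QQ$-divisor $M$ on $S$ put $\OOO(M):=\OOO_S(\lfloor M\rfloor)$ and $h^i(M):=h^i(S,\OOO(M))$. If $\Lambda$ is a $\QQ$-Cartier Weil divisor on $Y$ not containing $S$, then $\Lambda|_S$ is an orbifold divisor and
\begin{equation}\label{restr}
0\to\OOO_Y(\Lambda-S)\to\OOO_Y(\Lambda)\to\OOO(\Lambda|_S)\to0
\end{equation}
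is exact. Indeed, the first two sheaves are Cohen--Macaulay \cite[5.25]{KM}. So their quotient is reflexive on $S$, and the local model identifies it in codimension one.

For an orbifold divisor $M$ we have $\lceil M\rceil=\lfloor\Delta+M\rfloor$. Hence Serre duality and the vanishing theorem for normal surfaces \cite[Th.~5.1]{Sa} read
\begin{align}
h^1(M)&=h^1(K_S+\Delta-M),\label{dual}\\
h^1(K_S+\lceil N\rceil)&=0\quad\text{for every ample $\QQ$-divisor $N$}.\label{KV}
\end{align}

\begin{theorem}[{Nikulin, Kond\=o, Xiao, Machida--Oguiso; see \cite{MO}, \cite{Ke}}]\label{orders}
An integer $m$ is the order of a purely non-symplectic automorphism of a K3 surface if and only if $\varphi(m)\le20$ and $m\neq60$.
\end{theorem}

\section{Proof of Theorems~\ref{main1} and~\ref{main3}}\label{sec3}
\subsection{Notation}\label{not}
Let $X$, $F=\{t=0\}$ and $g$ be as in Theorem~\ref{main3}. By adjunction, $c=1$ implies that $F$ is lc. So we assume that $c=p/m<1$, in lowest terms, and put
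\[
k:=m-p.
\]
Since $F$ is Gorenstein, so is $X$. After shrinking $X$, the surface $F\setminus o$ is smooth and $\omega_X$ has a generator $\Omega$. All lc places of $(X,cF)$ are then centred at $o$. Take $\sigma\colon Y\to X$ and $S$ as in Proposition~\ref{plt}, and put
\[
\Theta:=F_Y|_S=\sum j_\Gamma\Gamma^\circ,\qquad
B:=\Diff_S(cF_Y)=\Delta+c\Theta.
\]
By adjunction and its inversion \cite[5.50]{KM}, the pair $(S,B)$ is lc, and it is klt exactly when $(X,cF)$ is exceptional. The coefficient of $\Gamma$ in $B$ is $1-(1-cj_\Gamma)/\alpha_\Gamma$. Thus $cj_\Gamma<1$ in the exceptional case.

The genus of $F$ enters the proofs only through the next statement.

\begin{proposition}\label{data}
There are an ample orbifold divisor $L$, a rational $2$-form $\theta$ and a rational function $\tau$ on $S$ such that
\[
\dv\theta=-\Delta-pL,\qquad \dv\tau=\Theta-mL,\qquad
\sum_{i=0}^k h^0(iL)\le g.
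\]
\end{proposition}

\begin{proof}
Let $v=\ord_S$. Since $S$ is an lc place, there is an integer $l>0$ such that $v(t)=lm$ and the discrepancy of $S$ over $X$ is $lp-1$. Choose a rational function $u$ with $v(u)=1$. Put $\Lambda:=\dv_Yu-S$ and $L:=l\Lambda|_S$. This is ample because $\Lambda\sim-S$. We have
\[
\dv_Y(\Omega/u^{lp})=-S-lp\Lambda,\qquad \dv_Y(t/u^{lm})=F_Y-lm\Lambda.
\]
Take for $\theta$ the residue of $\Omega/u^{lp}$ and for $\tau$ the restriction of $t/u^{lm}$.

Let $\rho\colon W\to X$ be a log resolution of $(X,F)$ on which $S$ appears, and let $\tilde F$ be the proper transform of $F$. As $X$ has rational singularities, Grauert--Riemenschneider vanishing gives an exact sequence
\[
0\to\omega_X\to\rho_*\omega_W(\tilde F)\to\rho_*\omega_{\tilde F}\to0.
\]
Since $\omega_X(F)/\omega_X=\omega_F$, it follows that $\rho_*\omega_W(\tilde F)=I\cdot\Omega/t$ for an ideal $I$ of colength $g$. For $h\in I$ the form $h\Omega/t$ is regular along $S$, so $v(h)>lk$. Writing $\mathfrak a_n:=\{h\in\OOO_X\mid v(h)\ge n\}$, we obtain
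\begin{equation}\label{gap}
\dim\OOO_X/\mathfrak a_{lk+1}\le g.
\end{equation}
Finally, $R^1\sigma_*\OOO_Y(-nS)=0$ for $n>0$ by Kawamata--Viehweg vanishing. So \eqref{restr}, applied to $li\Lambda$, gives $H^0(iL)\simeq\mathfrak a_{li}/\mathfrak a_{li+1}$ for $i\ge0$.
\end{proof}

\subsection{The cyclic cover}\label{cover}
Let $\pi\colon T\to S$ be the normalization of $S$ in $\CC(S)[s]/(s^m-\tau)$. It is a $\muu_m$-cover, possibly disconnected. Put
\[
\omega:=\pi^*\theta/s^p,\qquad K:=\dv\omega,\qquad D:=\pi^{-1}(\Supp\Theta)_{\rm red}.
\]
The group $\muu_m$ acts on $\omega$ by a faithful character. From $\dv s=\pi^*(\Theta/m-L)$ we see that $(T,-K)$ is the crepant pullback of $(S,B)$.

Let $C\subset T$ be a curve over $\Gamma$ with ramification index $e_C$, and put $\epsilon_C:=e_C/\alpha_\Gamma$. For $h\in\CC(S)^*$ and $i\in\ZZ$ write $\dv h+iL=\sum n_\Gamma\Gamma^\circ$. Then
\begin{equation}\label{ord}
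\ord_C(h/s^i)=\epsilon_C\left(n_\Gamma-\frac{ij_\Gamma}m\right),\qquad
\ord_C\omega+1=\epsilon_C\left(1-\frac{pj_\Gamma}m\right).
\end{equation}
Since $\Delta+pL$ is integral, the coefficient of $\Gamma$ in $L$ has denominator exactly $\alpha_\Gamma$. Hence $\epsilon_C=1$ if $j_\Gamma=0$, and $\Supp K\subset D$. The surface $T\setminus D$ is klt \cite[5.20]{KM} with trivial canonical sheaf, so its singularities are Du Val.

Fix an equivariant resolution $\rho\colon V\to T$, minimal over $T\setminus D$, such that $\tilde D:=\rho^{-1}(D)_{\rm red}$ has simple normal crossings. The divisor $K_V:=\dv_V\omega$ is supported in $\tilde D$. Again by \cite[5.20]{KM}, the form $\omega$ has at most simple poles on $V$, and it is holomorphic if and only if $(X,cF)$ is exceptional.

\begin{lemma}\label{logg}
$h^0(V,K_V+\tilde D)\le h^0(T,K+D)\le g$.
\end{lemma}

\begin{proof}
The first inequality is clear. The space $H^0(T,K+D)$ is spanned by eigenfunctions $h/s^i$ with $-p<i\le k$. For these, \eqref{ord} gives $n_\Gamma\ge0$ if $j_\Gamma=0$, and $n_\Gamma\ge(i+p)j_\Gamma/m-1>-1$ otherwise. So $h\in H^0(iL)$. This space is zero for $i<0$, and Proposition~\ref{data} applies.
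\end{proof}

\subsection{Case: $(X,cF)$ is not exceptional}\label{nonexc}
Consider the mixed Hodge structure on $H:=H^2(V\setminus\tilde D,\QQ)$, with Hodge filtration $\mathcal F$ and weight filtration $W$. By \cite[\S3.2]{De},
\[
\mathcal F^2H_\CC=H^0(K_V+\tilde D),\qquad \mathcal F^2W_2H_\CC=H^0(K_V),
\]
and $H/W_2H$ has only the types $(2,1)$, $(1,2)$ and $(2,2)$. Lemma~\ref{logg} and Hodge symmetry give $\dim H/W_2H\le2g$. Since $\omega$ has a pole, its class in $(H/W_2H)_\CC$ is non-zero. A rational representation of $\muu_m$ containing one faithful character contains all $\varphi(m)$ of them. Hence $\varphi(m)\le2g$.

For $g=1$ this means $m\in\{2,3,4,6\}$, which is the list in Theorem~\ref{main1}(ii). If moreover $X$ is smooth, then $lp\ge3v(\mathfrak m_o)>3lk$ by \eqref{gap}. So $c>3/4$, and only $5/6$ remains.

\subsection{Case: $(X,cF)$ is exceptional}\label{exc}
Let $d$ be the number of components of $V$. They are isomorphic and have geometric genus $g_1\ge1$. By Lemma~\ref{logg}, $dg_1\le g$. The group $\muu_{m/d}$ acts on the minimal model $V_0$ of a component, and Noether's formula gives
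\[
b_2(V_0)=12g_1+10-8q(V_0)-K_{V_0}^2\le12g_1+10.
\]
The representation $H^2(V_0,\QQ)$ contains a faithful character and an invariant ample class. As $\varphi$ takes only even values and the value $1$, we get $\varphi(m/d)\le12g_1+8$. Therefore
\[
\varphi(m)\le d\,\varphi(m/d)\le12g+8d\le20g.
\]
Further, $\tau=\tau_1^d$ for some $\tau_1\in\CC(S)$. So $\Theta/d=\dv\tau_1+(m/d)L$ is an orbifold divisor, and $d$ divides every $j_\Gamma$. Since $\Theta\ne0$ and $cj_\Gamma<1$, we have $d=1$ if $c\ge1/2$. This proves the bounds in Theorem~\ref{main3}.

\section{Proof of Theorem~\ref{main2}}\label{sec4}
Now $g=1$ and $(S,B)$ is klt. By \ref{exc}, $T$ is irreducible, so $\tau$ has order $m$ modulo $m$-th powers. Taking $K_S=\dv\theta$, we have $K_S+B=\frac pm\dv\tau$. Thus $(S,B)$ has index $m$ and $T$ is its index one cover. This proves (i). By Proposition~\ref{data} and Lemma~\ref{logg},
\begin{equation}\label{one}
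K\ge0,\qquad h^0(T,K+D)=1,\qquad h^0(iL)=0\quad\text{for }0<i\le k.
\end{equation}
It remains to show that $V$ is birational to a K3 surface, since the restrictions in (iii) then follow from Theorem~\ref{orders}. The idea is to cut $K$ in half. Put
\[
G:=\left\lfloor\tfrac12(K+D)\right\rfloor.
\]
Then $0\le G\le K$, and both $2G$ and $2(K-G)$ are at most $K+D$.

\begin{proposition}\label{half}
$\chi(T,\OOO_T(G))\ge\chi(\OOO_T)$.
\end{proposition}

For rational $\beta\ge0$ define effective orbifold divisors
\begin{gather*}
Z(\beta):=\sum\lfloor\beta j_\Gamma\rfloor\Gamma^\circ,\\
Z^+(\beta):=\sum\lfloor\beta j_\Gamma+\tfrac12\rfloor\Gamma^\circ,\qquad
Z^-(\beta):=\sum\lceil\beta j_\Gamma-\tfrac12\rceil\Gamma^\circ.
\end{gather*}
We have $Z(\beta)+Z^+(\beta)=Z(2\beta)$, and $Z^-(\beta)+Z^+(1-\beta)=\Theta$ for $\beta\le1$. Moreover $\lfloor iL-Z(\beta)\rfloor=K_S+\lceil(i+p)L-\beta\Theta\rceil$. So \eqref{KV} gives
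\begin{equation}\label{van}
h^1(iL-Z(\beta))=0\quad\text{if }\ \beta<(i+p)/m.
\end{equation}
Put $\beta_i:=(2i+p)/(2m)$.

\begin{lemma}\label{square}
If $0<2i\le k$ and $0\le\beta\le\beta_i$, then
\[
h^1(iL-Z^+(\beta))\le h^1(2iL-Z(2\beta)).
\]
\end{lemma}

\begin{proof}
For $0<n\le k$ we have $h^0(nL)=h^1(nL)=0$ by \eqref{one} and \eqref{van}. Hence for every effective orbifold divisor $Z$,
\[
Q(n,Z):=H^0\bigl(\OOO(nL)/\OOO(nL-Z)\bigr)\simeq H^1(nL-Z).
\]
Represent $\xi\in Q(i,Z^+(\beta))$ by local sections $h_a$ of $\OOO(iL)$ whose differences lie in $\OOO(iL-Z^+(\beta))$. By \eqref{van}, $Q(i,Z(\beta))=0$, so every $h_a$ lies in $\OOO(iL-Z(\beta))$. Therefore
\[
h_a^2-h_b^2=(h_a-h_b)(h_a+h_b)\in\OOO(2iL-Z(2\beta)).
\]
Thus the $h_a^2$ define an element $\xi^2\in Q(2i,Z(2\beta))$, which depends only on $\xi$.

Suppose that $\xi^2=0$. Then the coefficients $n_\Gamma$ of $\dv h_a+iL$ satisfy $2n_\Gamma\ge\lfloor2\beta j_\Gamma\rfloor$. This is equivalent to $n_\Gamma\ge\lfloor\beta j_\Gamma+\frac12\rfloor$, so $\xi=0$. Hence $\xi\mapsto\xi^2$ is a homogeneous quadratic map of complex vector spaces vanishing only at the origin. The source of such a map has dimension at most that of the target.
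\end{proof}

\begin{proof}[Proof of Proposition~\ref{half}]
By \eqref{one}, both $\OOO_T(G)$ and $\OOO_T$ have $h^0=h^2=1$. By duality it is enough to prove $h^1(T,G)\le h^1(T,K)$. Formulas \eqref{ord} give the eigensheaf decompositions
\begin{align*}
\pi_*\OOO_T(G)&=\bigoplus\OOO\bigl(iL-Z^-(\beta_i)\bigr)s^{-i},\\
\pi_*\OOO_T(K)&=\bigoplus\OOO\bigl(iL-Z((i+p)/m)\bigr)s^{-i},
\end{align*}
where $i$ runs through any system of residues modulo $m$. In the first sum take $0<\beta_i\le1$. Since $\beta_{k-i}=1-\beta_i$ and $K_S+\Delta\sim kL-\Theta$, duality \eqref{dual} gives
\[
h^1(iL-Z^-(\beta_i))=h^1((k-i)L-Z^+(\beta_{k-i})).
\]
Applying this to the terms with $\beta_i>1/2$, we get
\[
h^1(T,G)=\sum_{-p<2i\le k}h^1(iL-Z^-(\beta_i))
+\sum_{-p\le2i<k}h^1(iL-Z^+(\beta_i)).
\]
If $i\le0$, then $\beta_ij_\Gamma\le cj_\Gamma/2<1/2$. So $Z^\pm(\beta_i)=0$, and these terms vanish by \eqref{van}.

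Let $i>0$. We have $Z^-(\beta_i)=Z^+(\beta)$ for $\beta$ slightly smaller than $\beta_i$. Then $2\beta<(2i+p)/m$, so the first sum vanishes by Lemma~\ref{square} and \eqref{van}. By Lemma~\ref{square}, the $i$-th term of the second sum is at most $h^1(2iL-Z((2i+p)/m))$. These numbers are the dimensions of distinct eigenspaces of $H^1(T,K)$.
\end{proof}

Let $\nu\colon V\to V_0$ be the morphism to the minimal model. The divisor $K_0:=\nu_*K_V$ is effective and nef. Put $q:=q(V)$. Since $p_g(V)=1$, we have $\chi(\OOO_V)=2-q\ge0$.

\begin{lemma}\label{split}
If $q\le1$, then $K_0=A_1+A_2$, where the $A_a$ are effective, $A_1\cdot A_2=0$ and $h^0(2A_1)=h^0(2A_2)=1$.
\end{lemma}

\begin{proof}
The length of $R^1\rho_*\OOO_V$ is $r:=\chi(\OOO_T)-\chi(\OOO_V)=q-h^1(\OOO_T)\le1$. After further blowups over $D$, we may assume that $\OOO_T(G)$ generates an invertible sheaf $\OOO_V(G')$ of rational functions. Then $G'\ge0$ and $\rho_*\OOO_V(G')=\OOO_T(G)$. Locally over $T$, a general section of $\OOO_V(G')$ vanishes on no exceptional curve. So it gives a surjection $R^1\rho_*\OOO_V\to R^1\rho_*\OOO_V(G')$. By Proposition~\ref{half},
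\[
\chi(V,G')\ge\chi(T,G)-r\ge\chi(\OOO_V).
\]

Write $K_V-G'=G_2-R$, with $G_2$ and $R$ effective and without common components. The divisor $R$ is $\rho$-exceptional because $G\le K$. Hence $h^1(\OOO_R)\le r\le1$ and $\chi(\OOO_R)\ge0$. Put $G_1:=G'-R=\min(G',K_V)\ge0$, so that $K_V=G_1+G_2$. By Riemann--Roch,
\[
\chi(V,G_1)=\chi(V,G')+\chi(\OOO_R)+R\cdot G_2\ge\chi(\OOO_V),
\]
that is, $G_1\cdot G_2\le0$. Since $\rho_*G_1=G$ and $\rho_*G_2=K-G$, we have $h^0(2G_1)=h^0(2G_2)=1$ by \eqref{one}.

Put $A_a:=\nu_*G_a$, and let the $E_n$ be the total transforms on $V$ of the exceptional curves of the blowups composing $\nu$. For some integers $b_n$,
\begin{gather*}
G_1=\nu^*A_1+\sum b_nE_n,\qquad G_2=\nu^*A_2+\sum(1-b_n)E_n,\\
0\ge G_1\cdot G_2=A_1\cdot A_2+\sum b_n(b_n-1).
\end{gather*}
We have $A_1\cdot A_2\ge0$. Otherwise, $K_0$ being nef, both $A_a$ would have positive square, and two effective divisors with positive square intersect positively. Hence $A_1\cdot A_2=0$ and all $b_n\in\{0,1\}$. So $\nu^*A_a\le G_a$, and the lemma follows.
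\end{proof}

We now go through the classification of surfaces. Note that $\tilde D$ contains $\Supp K_V$ and supports a big divisor, the pullback of $\Theta$.

\subsection{Case: $V_0$ is of general type}
Here $\chi(\OOO_V)\ge1$, so Lemma~\ref{split} applies. We have $A_a^2=K_0\cdot A_a\ge0$, and we may assume that $A_1^2>0$. The Hodge index theorem gives $A_2=0$. Then $h^0(2K_0)=1$, whereas $h^0(2K_0)\ge K_0^2+\chi(\OOO_V)\ge2$. So this case does not occur.

\subsection{Case: $V_0$ has Kodaira dimension one}
Let $f\colon V_0\to C_0$ be the elliptic fibration and let $b$ be the genus of $C_0$. Recall that $q=b$, except that $q=b+1$ is possible when $\chi(\OOO_V)=0$. Since $h^0(K_V+\tilde D)=h^0(K_V)$, the residue sequence gives
\begin{equation}\label{pa}
h^1(\OOO_{\tilde D})\le q.
\end{equation}
The left side is the sum of the genera of the components of $\tilde D$ and the first Betti number of its dual graph. Some component $H$ of $\tilde D$ dominates $C_0$, and $g(H)\ge b$.

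Suppose that $f$ has a multiple fibre. By the canonical bundle formula its preimage lies in $\tilde D$. This preimage contains an elliptic curve or a cycle, so $q\ge g(H)+1$ by \eqref{pa}. This forces $q=2$ and $g(H)=b=1$. But $H\to C_0$ is ramified over the multiple fibre, a contradiction.

Thus $K_0=f^*\delta$ for an effective divisor $\delta$ of degree $2b-q>0$. If $q=2$, then $b=2$, and all fibres are smooth because $\chi(\OOO_V)=0$. So $\tilde D$ contains an elliptic curve as well as $H$, which contradicts \eqref{pa}. Hence $q=b=1$, and $K_0$ is a single non-multiple fibre. In Lemma~\ref{split} we have $A_a^2=K_0\cdot A_a=0$. By Zariski's lemma one of the $A_a$ equals $K_0$. This is impossible, as $h^0(2K_0)=h^0(C_0,2\delta)=2$.

\subsection{Case: $V_0$ is abelian}
Say that a rational tensor $\xi$ has \emph{type} $i$ if $s^i\xi$ is $\muu_m$-invariant. The form $\omega$ has type $p$. Write $\omega=\eta_1\wedge\eta_2$, where $\eta_a$ is a holomorphic $1$-form of type $p+i_a$ and $-p<i_a\le k$. Then $i_1+i_2\equiv k\bmod m$ and $i_1+i_2<k+m$, so $i_1+i_2\le k$. We may assume that $i:=i_1$ satisfies $2i\le k$. Let $\partial$ be the constant vector field whose contraction with $\omega$ is $\eta_1$. It has type $i$.

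Let $C$ be a component of $D$ over $\Gamma$. At its generic point $\Omega^1_T(\log C)=\pi^*\Omega^1_S(\log\Gamma)$. So, as in \eqref{ord}, the order of $\eta_1$ as a section of this sheaf is $\epsilon_C(n-(p+i)j_\Gamma/m)$ for some $n\in\ZZ$. This order is non-negative, hence $n\ge1$. Subtracting the logarithmic order of $\omega$ given by \eqref{ord}, we find that near a general point of $C=\{z=0\}$
\begin{equation}\label{field}
\partial=z^a\xi,\qquad a\ge-\epsilon_C\,ij_\Gamma/m,
\end{equation}
where $\xi$ is a holomorphic vector field tangent to $C$.

The reduced divisor $\Xi:=\nu_*\tilde D$ is invariant and big, hence ample. Let $\vartheta$ be a theta function with divisor $\Xi$. Then $\wp:=\partial^2\log\vartheta$ is a rational function on $V_0$, determined by $\Xi$ up to an additive constant. So $\wp+\lambda$ has type $2i$ for some $\lambda\in\CC$. The function $\wp$ is not constant, since $\partial$ cannot be tangent to every component of an ample divisor. It is regular on $T\setminus D$ because $\nu^{-1}(\Xi)\subset\tilde D$. By \eqref{field},
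\[
\ord_C\wp\ge2a\ge-\epsilon_C\cdot2ij_\Gamma/m.
\]
If $i\le0$, then $\wp$ has no poles on $T$, which is absurd. If $i>0$, write $\wp+\lambda=h/s^{2i}$. By \eqref{ord}, $h$ is a non-zero element of $H^0(2iL)$. This contradicts \eqref{one}.

\medskip
Since $p_g(V_0)=1$, the only remaining possibility is that $V_0$ is a K3 surface. The group $\muu_m$ acts faithfully on $\omega$, so the action is purely non-symplectic. \qed

\section{Tables and examples}\label{sec5}
We use the standard criterion for quasi-homogeneous pairs. Suppose that such a pair is lc outside the vertex and that the valuation given by the grading has log discrepancy zero. Then the pair is lc. It is exceptional if it is klt outside the vertex.

\subsection{Non-exceptional pairs}
Take $h(x,y,t)$, $g$ and $c$ from the following table.
\[
\begin{array}{l|c|c}
h&g&c\\ \hline
y^2+x^3+t^d,\quad 1\le d\le5&1&1-d/6\\
y^2+x^3+t^dx,\quad d=1,3&1&1-d/4\\
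y^2+x^{2g+1}+t&g\ge1&(2g+3)/(4g+2)
\end{array}
\]
Let $v$ be the monomial valuation with $v(t)=1$ for which $h$ is homogeneous. Then $c=v(xyt)-v(h)$. Put $P:=\{t=0\}$. The pair $(\CC^3,\{h=0\}+cP)$ is lc and $v$ is an lc place. The surfaces $H_\pm:=\{h\pm x^{2g+2}=0\}$ degenerate to $\{h=0\}$ under the grading. So they are Du Val or smooth at the origin, and the pairs $(\CC^3,H_\pm+cP)$ are lc there. Consider
\[
X:=\{z^2=h^2-x^{4g+4}\}\subset\CC^4,\qquad F:=X\cap\{t=0\}.
\]
The pair $(X,cF)$ is the crepant pullback of $(\CC^3,\frac12H_++\frac12H_-+cP)$. Hence $X$ is klt and $(X,cF)$ is lc. Since $v(x^{4g+4}/h^2)>0$, the valuation $v$ splits in the double cover. This gives two lc places. So $c=c(X,F)$ and the pair is not exceptional.

The branch curve of $F$ is $(y^2+x^{2g+1})^2=x^{4g+4}$. After $g$ successive blowups of quadruple points it becomes a union of two smooth branches. Each quadruple point contributes $1$ to the genus in the canonical resolution of a double cover \cite[V.22]{BHPV}, so $p_g(F,o)=g$. This completes the proofs of Theorems~\ref{main1} and~\ref{main3}(i).

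\subsection{Exceptional pairs}\label{table}
The polynomials $f$ below appear in the tables of \cite{P1}. Each has an isolated singularity and is homogeneous of some degree $n$ for the weights $w$. The genus of $\{f=0\}$ is the number of monomials of degree at most $a:=n-\sum w_i$. It equals $1$ because $0<a<\min w_i$. The monomial $M$ is such that $\{f+M=0\}$ is smooth, and $m_0:=n-\deg M$.
\[
\begin{array}{l|c|c|c|c|l}
f&w&M&a&m_0&m\\ \hline
x^7+y^3+z^2&(6,14,21)&1&1&42&2,3,6,7,14,21,42\\
x^5y+y^3+z^2&(4,10,15)&1&1&30&5,10,15,30\\
x^5y+y^3+z^2&(4,10,15)&x&1&26&13,26\\
x^7+y^4+z^2&(4,7,14)&1&3&28&4,28\\
x^6y+xy^3+z^2&(4,10,17)&1&3&34&17,34\\
x^{11}+y^3+z^2&(6,22,33)&1&5&66&11,22,33,66\\
x^{11}+y^3+z^2&(6,22,33)&y&5&44&44\\
x^9+xy^3+z^2&(6,16,27)&1&5&54&9,18,27,54\\
x^8+y^3+xz^2&(6,16,21)&1&5&48&8,12,16,24,48\\
x^4y+xy^5+z^2&(8,6,19)&1&5&38&19,38\\
x^4+xy^4+yz^2&(8,6,13)&1&5&32&32\\
x^5+xy^5+z^2&(10,8,25)&1&7&50&25,50\\
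x^5+y^4+yz^2&(8,10,15)&1&7&40&20,40\\
x^3z+y^4+z^3&(8,9,12)&1&7&36&36
\end{array}
\]
For $d\ge1$ put $X:=\{f+t^dM=0\}$ and $F:=X\cap\{t=0\}$. Both are smooth outside the origin and homogeneous for the weights $(dw,m_0)$. The log discrepancy of the grading with respect to $(X,\lambda F)$ is a positive multiple of $m_0-da-\lambda m_0$. So if $da<m_0$, then $X$ is klt, $c=1-da/m_0$, and $(X,cF)$ is exceptional.

For $m$ in the last column take $d=m_0/m$. Then $c=1-a/m$ has denominator $m$. The column contains all 39 integers $m\ge2$ with $\varphi(m)\le20$ and $m\ne60$. This completes the proof of Theorem~\ref{main2}.

The threefold $x^{11}+y^3+z^2+t^{13}=0$ gives $c=1/66$. Here $t$ has the smallest weight, so $1/66$ is also the threshold of the maximal ideal.

Finally, $\{x^2+y^3+z^{6g+5}=0\}\subset\CC^3$ has genus $g$ and threshold $5/6+1/(6g+5)$, with denominator $6(6g+5)$. This gives the equality in Theorem~\ref{main3}(ii).

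\begin{example}\label{ex-Q}
Let $n>7$ be prime to $6$. The group $\muu_{n-6}$ acts on $\CC^3$ with weights $(3n,2n,6)$, freely outside the origin. Let $F\subset X$ be the quotient of $\{x^2+y^3+z^n=0\}\subset\CC^3$. The residue form on this surface has degree $6-n$, so it is invariant and $F$ is Gorenstein. The only invariant monomial of degree at most $n-6$ is $1$, so $F$ is elliptic. But $c(X,F)=5/6+1/n$ has denominator $6n$, which is unbounded. Thus ``Cartier'' cannot be weakened to ``$\QQ$-Cartier'' in Theorem~\ref{main2}.
\end{example}

\begin{example}\label{ex-4}
Let $f=\sum x_i^{a_i}$ with $(a_1,\dots,a_4)=(3,4,5,7)$, and let $F=\{f=0\}\subset\CC^4$. The weights are $(140,105,84,60)$ and the degree is $420$. Since $420-389<60$, the genus of $F$ is one. The pair is exceptional with $c=389/420$, and the index one cover of its lc place is birational to $\{f=1\}$.

Take a smooth toric compactification adapted to the Newton polytope of $f-1$. Along the divisor where $\ord x_i=-b_i$, the residue form $\omega$ has order $d-\sum b_i-1$, where $d=\max(0,a_1b_1,\dots,a_4b_4)$. If some $b_i>0$, then $d\ge3$ and
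\[
\sum b_i\le\lfloor d/3\rfloor+\lfloor d/4\rfloor+\lfloor d/5\rfloor+\lfloor d/7\rfloor\le d-2.
\]
The last inequality is checked directly for $d\le13$, and follows from $31d>420$ for $d\ge14$. So $\omega$ is holomorphic and vanishes along every pole of every $x_i$. Hence all $x_i\omega^{\otimes r}$ are holomorphic for large $r$, and the cover is of general type.
\end{example}

\end{document}
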